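\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\loose}{\mathrm{loose}}
\newcommand{\maxleaves}{\textsc{Maximum Leaf Spanning Arborescence}}

\begin{document}

\title{Leafy Spanning Arborescences in General Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A message sent along a spanning arborescence has to be relayed by the internal vertices only, so one would like the arborescence to have as many leaves as possible.
Small approximation ratios are known for this problem on undirected graphs and on acyclic digraphs.
For arbitrary digraphs, the best published ratio has been~92 since 2009.
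We give a deterministic $\frac{25}9$-approximation for all rooted digraphs.
We also show that the vertex-weighted version has an $\Oh(\sqrt n)$-approximation and, for weights at least one, an $\Oh(\opt^{1/3})$-approximation.
Both exponents are optimal unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a digraph with at least two vertices and a \emph{root} $r$, from which every vertex is reachable.
A \emph{branching} is an acyclic subdigraph with in-degrees at most one, and its \emph{roots} are its vertices of in-degree zero.
An \emph{arborescence} is a branching whose only root is $r$, and its \emph{leaves} are its vertices of out-degree zero.
The \maxleaves\ problem asks for a spanning arborescence with the largest number of leaves.
This number is denoted by $\opt(D)$.

Two special cases are well approximated.
For undirected graphs, the ratio~2 of Solis-Oba~\cite{SolisObaBL} was recently lowered to slightly less than $\frac32$ by Zhang and Zhang~\cite{ZhangZ}.
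For directed acyclic graphs (dags), the ratio~2 of Schwartges, Spoerhase, and Wolff~\cite{SchwartgesSW} was improved to $\frac32$ and then to $\frac75$ by Fernandes and Lintzmayer~\cite{FernandesL,FernandesL2}, and to $\frac43$ by Neuwohner~\cite{Neuwohner}.

Much less is known for general digraphs, where a branching need not extend to a spanning arborescence.
Drescher and Vetta~\cite{DrescherV} obtained the ratio $\Oh(\sqrt{\opt})$, and Daligault and Thomass\'e~\cite{DaligaultT} obtained the ratio~92.
Lowering this constant is posed as a challenge in~\cite{DaligaultT}, and it is the first open problem in~\cite{FernandesL}.
We know of no published improvement.
Our main result is a deterministic approximation with ratio $\frac{25}9<2.78$.
Its running time is polynomial, though of very large degree.

The main obstacle is formed by long sequences of nested vertex cuts of size two.
Such a sequence is crossed by two disjoint paths.
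A set of leaves chosen by local considerations may block both, and then half of these leaves must be given up to restore connectivity.
We therefore compute two solutions.
The first one is found by local search and then repaired.
It gains $0.44$ for each optimal leaf outside these cuts, but only about $\frac13$ for each one in them.
The second one decides globally, with a minimum-cost arborescence, which path to block in each sequence.
It gains $\frac12$ for each optimal leaf in the cuts.

Some ingredients come from earlier work.
The preprocessing builds on~\cite{DaligaultT}.
A fractional cover by small rooted trees, which guides our local search, is used in~\cite{ZhangZ} for undirected graphs.
Our potential function is a variant of the harmonic potential used by Gupta, Lee, and Li~\cite{GuptaLL} for set cover.
Finding leaves on a long path by means of its backward arcs is also a theme of~\cite{DrescherV}.

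Section~\ref{sec:algo} describes the algorithm, and Sections~\ref{sec:local} and~\ref{sec:strands} construct its two solutions.
Section~\ref{sec:ratio} derives the ratio.
Section~\ref{sec:weighted} gives approximations for the vertex-weighted version that match the hardness results of~\cite{Jansen,FernandesL}.
Section~\ref{sec:future} lists open problems.

\section{The algorithm}
\label{sec:algo}

Let $V=V(D)$ and $R\subseteq V\setminus\{r\}$.
A path is \emph{$R$-free} if none of its vertices, except possibly the last, is in $R$.
We call $R$ a \emph{leaf set} if every vertex is reachable from $r$ by an $R$-free path.
Leaf sets are the sets contained in the set of leaves of some spanning arborescence.

Any arborescence extends to a spanning one, an arc at a time, and no step decreases the number of leaves.
So, to obtain $|R|$ leaves, it suffices to reach every vertex \emph{of~$R$} from $r$ by an $R$-free path.

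A vertex $x\neq r$ is a \emph{cutvertex} if $\{x\}$ is not a leaf set, and $D$ is \emph{2-connected} if it has no cutvertex.
The first lemma allows us to make errors that are small compared to $|V|$.

\begin{lemma}\label{lem:reduce}
For each $\epsilon\in(0,\frac12]$ there is a constant $C$ with the following property.
From $D$ one can compute in polynomial time a 2-connected $D'$ with $\opt(D')\geq(1-\epsilon)\opt(D)$ and $|V(D')|\leq C\,\opt(D')$.
Each leaf set of $D'$ can be converted in polynomial time into a leaf set of $D$ of the same size.
\end{lemma}
\begin{proof}
A cutvertex can be eliminated by deleting it and adding arcs from its in-neighbors to its out-neighbors, omitting loops.
This does not change the leaf sets.
Neither does deleting the arcs into $r$, or the arcs $xy$ with $x\neq r$ and $y$ an out-neighbor of $r$.
Apply these operations exhaustively.
We may assume that at least three vertices remain.

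A vertex is \emph{special} if it has in-degree at least three or an entering arc that lies in no cycle of length two.
The remaining vertices other than $r$ form \emph{bipaths} $v_1,\dots,v_m$, in which $v_t$ is joined in both directions to $v_{t-1}$ and $v_{t+1}$ and has no other in-neighbor, with $v_0$ and $v_{m+1}$ special.
If there are $l$ special vertices and $h$ bipaths, then $\opt(D)\geq\max\{l/30,h-l\}$, by Daligault and Thomass\'e~\cite[Theorem~4]{DaligaultT}.

Let $k=\lceil60/\epsilon\rceil$.
The \emph{middle} of a bipath with $m>4k$ is $\{v_{2k+1},\dots,v_{m-2k}\}$.
Obtain $D'$ by contracting each middle and eliminating cutvertices again.
Then $|V(D')|\leq1+l+(4k+1)h=\Oh(k\,\opt(D))$.
To convert a leaf set, replace each contracted leaf by the end of its middle that is farther from its parent.

It remains to find a large leaf set of $D$ that avoids the middles.
Take an optimal arborescence.
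Each bipath has an index $i$ such that the parent of $v_t$ is $v_{t-1}$ for $t\leq i$ and $v_{t+1}$ for $t>i$.
Only $v_i$ and $v_{i+1}$ can be leaves in it.
Suppose the middle contains a leaf, so $2k\leq i\leq m-2k$.
By symmetry, assume that $v_0$ is not deeper than $v_{m+1}$.
If two consecutive vertices $v_j,v_{j+1}$ among the last $2k$ have no special child, make $v_{t-1}$ the parent of $v_t$ for $i<t\leq j$.
Then $v_j$ and $v_{j+1}$ become leaves.
Doing this in all such bipaths creates no cycle, because the nearest special proper ancestor of a special vertex, if any, still has a smaller original depth.
If there is no such pair, the bipath has at least $k$ special children.
This happens in at most $l/k$ bipaths, and dropping their leaves costs at most $2l/k\leq\epsilon\,\opt(D)$.
\end{proof}

Until the end of Section~\ref{sec:strands}, $D$ is 2-connected and $n=|V|$.
We fix an optimal arborescence $T^*$, with set of leaves $L^*$.

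For $X\subseteq V$, the \emph{boundary} $\partial X$ is the set of vertices outside $X$ with an out-neighbor in $X$.
If $X\neq\emptyset$ and $r\notin X\cup\partial X$, then $|\partial X|\geq2$.
We call such an $X$ \emph{tight} if $|\partial X|=2$.
Its \emph{closure} is then the set of vertices of $D-\partial X$ that are not reachable from $r$ in $D-\partial X$.
This is the largest tight set with boundary $\partial X$.
A \emph{pocket} is a tight set equal to its closure.
There are at most $n^2$ pockets.

Let $U$ be a pocket and $v\in U$.
By Menger's theorem, there are two internally disjoint paths from $r$ to $v$.
For any two such paths,
\begin{equation}\label{eq:paths}
\text{each has exactly one vertex in $\partial U$, and its vertices in $U$ are those after that one.}
\end{equation}

\begin{lemma}\label{lem:uncross}
Let $U$ and $C$ be intersecting pockets.
Then $U\cup C$ is tight and $U\cap C$ is a pocket.
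A vertex of $\partial U$ lies in $\partial(U\cap C)$ if it is in $C$, and in $\partial(U\cup C)$ otherwise.
\end{lemma}
\begin{proof}
Each vertex lies in at most as many of $\partial(U\cap C)$ and $\partial(U\cup C)$ as of $\partial U$ and $\partial C$.
The first two sets have at least two elements each, so equality holds for every vertex.
This gives tightness and the last statement.
Now let $v$ be outside $U\cap C$ and its boundary, say with $v\notin U$.
Some path from $r$ to $v$ avoids $(U\cup\partial U)\setminus\{v\}$.
This follows from the definition of a pocket if $v\notin\partial U$, and from~\eqref{eq:paths} otherwise.
That path avoids $\partial(U\cap C)$, so $U\cap C$ is a pocket.
\end{proof}

We view a laminar family as a forest under inclusion.
An \emph{only child} is a member with a parent and no sibling.
If there are $p$ minimal members, then at most $2p$ members are not only children.

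Let $q$ be a large integer, to be fixed in Section~\ref{sec:ratio}.
The constants hidden in $\Oh(\cdot)$ do not depend on $q$.
Put
\[
\lambda_i=(4q+16)^i\quad(1\leq i\leq q^2),\qquad M_i=(q+3)\lambda_{q^2}\,q^i\quad(0\leq i\leq q).
\]
We assume $n\geq qM_q$, as smaller instances are solved by exhaustive search.
Algorithm~\ref{alg:decompose} organizes the pockets into a laminar family.

\begin{algorithm}[ht]
\begin{algorithmic}
\State greedily pick disjoint pockets of size at most $M_q$, largest first
\State choose $M\in\{M_0,\dots,M_{q-1}\}$ so that the picked pockets with size in $[M,qM)$ cover at most $n/q$ vertices
\State call a pocket \emph{large} if it has at least $M$ vertices
\State call the large picked pockets \emph{cells}, and let $S$ be their union
\State declare every cell a \emph{seed}
\While{some large pocket is disjoint from all seeds}
  \State declare an inclusion-minimal such pocket a seed
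\EndWhile
\State $\calL\gets$ the family of seeds \Comment{$W$ always denotes $\bigcup_{C\in\calL}\partial C$}
\Repeat
  \For{each $u\notin S\cup W$ on the boundary of a large pocket}
    \State $U\gets$ a large pocket with $u\in\partial U$
    \While{some $C\in\calL$ meets $U$ and has $u\notin C$ and $C\not\subseteq U$}
      \State $U\gets$ the closure of $U\cup C$
    \EndWhile
    \State $C\gets$ the smallest member of $\calL$ that contains $u$ and meets $U$, or $V$ if none does
    \If{$U\cap C$ contains a seed}
      \State add $U\cap C$ to $\calL$
    \EndIf
  \EndFor
\Until{$\calL$ does not change}
\end{algorithmic}
\caption{\textsc{Decompose}($D$)}
\label{alg:decompose}
\end{algorithm}

\begin{lemma}\label{lem:decompose}
\textsc{Decompose} runs in polynomial time.
It produces a laminar family $\calL$ of pockets whose minimal members are the seeds, and there are at most $3n/(qM)$ seeds.
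At most $36n/q$ vertices outside $S\cup W$ lie on the boundary of a large pocket.
\end{lemma}
\begin{proof}
There are at most $2n/(qM)$ cells, by the choice of $M$.
Every large pocket of size at most $M_q$ meets a cell, so the other seeds have more than $M_q\geq qM$ vertices.
This bounds the number of seeds.
Note that every large pocket meets a seed.

Consider the treatment of a vertex $u$.
After the inner loop, $u\in\partial U$ and each member of $\calL$ without $u$ is contained in $U$ or disjoint from it.
Such a member is also contained in $C$ or disjoint from it.
Each member with $u$ contains $C$ or is disjoint from $U$.
So adding $U\cap C$ keeps $\calL$ laminar.
By Lemma~\ref{lem:uncross}, it also puts $u$ in $W$, so there are at most $n$ additions.

Now let $u$ be treated in the last round, in which nothing is added.
We charge $u$ to a member $C'\ni u$ that is a seed or is not an only child, and that satisfies $0<|U\cap C'|<M$.
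We have $C\neq V$, for otherwise $U$ would contain a seed.
If $C$ is a seed, it is not a cell, so it is a minimal large pocket and we take $C'=C$.
Otherwise, every seed that meets $U$ is contained in $U$.
Let $C'\supseteq C$ be the largest member such that $U\cap C'$ contains no seed.
The pocket $U\cap C'$ meets no seed, so it is not large.
If $C'$ has a parent, that parent contains a seed outside $C'$, so $C'$ is not an only child.

At most $9n/(qM)$ members can be charged.
Fix one of them, $C'$.
For each vertex of $\partial C'$ that lies in a pocket, fix two internally disjoint paths from $r$ to it.
If $u$ is charged to $C'$, then $U\not\subseteq C'$, as $U$ is large.
The tight set $U\cup C'$ properly contains the pocket $C'$, so its boundary is not $\partial C'$.
Hence some $a\in\partial C'$ lies in $U$.
By~\eqref{eq:paths}, $u$ is on one of the two paths to $a$, and it is followed there by fewer than $M$ vertices of $C'$.
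So at most $4M$ vertices are charged to $C'$.
\end{proof}

Algorithm~\ref{alg:main} is the whole approximation.
Its two subroutines are the subject of the next two sections.

\begin{algorithm}[ht]
\begin{algorithmic}
\Require{a rooted digraph $D$}
\Ensure{a spanning arborescence with at least $\frac9{25}\opt(D)$ leaves}
\State let $D'$ be given by Lemma~\ref{lem:reduce} with $\epsilon=10^{-4}$
\If{$|V(D')|<qM_q$}
  \State $T\gets$ an optimal arborescence of $D'$
\Else
  \State run \Call{Decompose}{$D'$}
  \State $T\gets$ the better of \Call{LocalLeaves}{$D'$} and \Call{StrandLeaves}{$D'$}
\EndIf
\State \Return the arborescence of $D$ obtained by converting $T$
\end{algorithmic}
\caption{\textsc{ManyLeaves}($D$)}
\label{alg:main}
\end{algorithm}

\section{Using local search}
\label{sec:local}

\textsc{LocalLeaves} finds a branching with few roots and many leaves, and then repairs it.
We start with the repair.
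Let $\omega_u=\frac12$ for $u\in S\cup W$ and $\omega_u=\frac23$ otherwise, and write $\omega(R)=\sum_{u\in R}\omega_u$.

We use the following theorem of Edmonds~\cite{Edmonds} and Fulkerson~\cite{Fulkerson}.
For nonnegative integer arc costs, a minimum-cost spanning arborescence can be found in polynomial time.
Its cost equals the maximum size of a laminar family of nonempty subsets of $V\setminus\{r\}$, with repetitions allowed, such that the number of members entered by each arc is at most its cost.

\begin{lemma}\label{lem:repair}
Let $R\subseteq V\setminus\{r\}$ and $K\subseteq V$ be such that every vertex is reachable from $K$ by an $R$-free path.
Then one can find in polynomial time a spanning arborescence with at least $\omega(R)-(M+2)|K|-\Oh(n/q)$ leaves.
\end{lemma}
\begin{proof}
Give cost one to the arcs with tail in $R$ and cost zero to the others.
A spanning arborescence of minimum cost $\nu$ has at least $|R|-\nu$ leaves.
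Take a laminar family of size $\nu$ as above.
Its members are distinct, as each is entered by some arc.
Each member $X$ has $\partial X\subseteq R$, so no $R$-free path enters $X$, and thus $X$ meets $K$.
Hence at most $2|K|$ members are not only children, and at most $M|K|$ have fewer than $M$ vertices.

Each remaining member $X$ is the only child of some $X'$.
No arc enters both, so $\partial X\subseteq X'\setminus X$.
These boundaries are therefore pairwise disjoint.
Each has at least three vertices or is the boundary of a large pocket.
By Lemma~\ref{lem:decompose}, all but $36n/q$ of them satisfy $\sum_{u\in\partial X}(1-\omega_u)\geq1$.
So $\nu\leq|R|-\omega(R)+(M+2)|K|+36n/q$.
\end{proof}

Next we define the moves of the local search.
Declare $r$ and the boundary vertices of the cells to be \emph{hubs}.
A vertex is \emph{anchored} if it is an out-neighbor of a hub.
While some vertex has at least $qM$ out-neighbors that are not anchored, make it a hub.
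In the end there are $\Oh(n/(qM))$ hubs.
Let $D_0$ be $D$ without the arcs into anchored vertices.
Its out-degrees are less than $qM$, and none of its arcs enters a cell.

A \emph{unit} is a cell or a single vertex outside $S$.
For a branching $F$ of $D_0$, let $\loose(F)$ be the number of its roots that are not anchored.
Let $d_F(u)$ be the number of units that contain a child of $u$ in $F$; this is zero if $u$ is not in $F$.
A \emph{piece} is a branching of $D_0$ whose vertex set is a nonempty union of at most $1+q^2M^2M_q$ units.
There are polynomially many pieces.

Let $c_u=\frac{79}{240}$ for $u\in W$ and $c_u=\frac{11}{25}$ otherwise.
Our linear program has a variable $\xi_P\geq0$ for each piece $P$.
With $y_u=\sum_{P\ni u:\,d_P(u)=0}\xi_P$, it reads
\begin{equation}\label{eq:lp}
\max\ \sum_uc_uy_u\quad\text{subject to}\quad\sum_{P\ni u}\xi_P=1\ \ (u\in V),\qquad\sum_P\xi_P\,\loose(P)\leq1+\frac n{qM}\,.
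\end{equation}

\begin{lemma}\label{lem:lp}
The value of~\eqref{eq:lp} is at least $\sum_{u\in L^*}c_u$.
\end{lemma}
\begin{proof}
The arcs of $T^*$ in $D_0$ induce a branching on the units, with out-degrees at most $qMM_q$.
Repeatedly split off a minimal subtree with at least $qM$ units, consisting of a unit and its remaining descendants.
This deletes at most $n/(qM)$ arcs and partitions $V$ into pieces.
Set $\xi_P=1$ for these pieces.
The solution is feasible, and $y_u=1$ for all $u\in L^*$.
\end{proof}

Fix an optimal solution $\xi$.
For each vertex $u$, define
\[
\mu_{u,1}=1,\qquad\mu_{u,j}=\frac{y_u}{j-1+y_u}\quad(j\geq2),\qquad G_u(d)=\sum_{j=1}^d\mu_{u,j}\,.
\]
The potential of a spanning branching $F$ of $D_0$ is
\[
\Phi(F)=\sum_u\omega_u\,G_u(d_F(u))+(M+3)\,\loose(F)\,.
\]
Let $F\oplus P$ arise from $F$ by deleting all arcs with head in the piece $P$ and adding the arcs of~$P$.
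It is again a branching, because none of its arcs enters $V(P)$ from outside.

\begin{algorithm}[ht]
\begin{algorithmic}
\State solve~\eqref{eq:lp} and let $F$ be the spanning branching with no arcs
\While{some piece $P$ has $\Phi(F\oplus P)<\Phi(F)-1/q$}
  \State $F\gets F\oplus P$
\EndWhile
\State $K\gets$ the hubs and the roots of $F$ that are not anchored
\State $R\gets\{u\notin K:d_F(u)=0\}$
\State \Return the arborescence given by Lemma~\ref{lem:repair} for $R$ and $K$
\end{algorithmic}
\caption{\textsc{LocalLeaves}($D$)}
\label{alg:local}
\end{algorithm}

As $0\leq\Phi\leq(M+4)n$, Algorithm~\ref{alg:local} runs in polynomial time.
For its analysis, put
\[
\Gamma_u=\sum_P\xi_P\,G_u(d_P(u)),\qquad s_u=\sum_P\xi_P\max\{d_P(u)-1,0\}\,.
\]

\begin{lemma}\label{lem:drift}
For every spanning branching $F$ of $D_0$ and every vertex $u$,
\[
\sum_P\xi_P\bigl(G_u(d_{F\oplus P}(u))-G_u(d_F(u))\bigr)\ \leq\
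\begin{cases}\Gamma_u&\text{if }d_F(u)=0,\\ \Gamma_u-1&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
We omit the subscript $u$.
Let $j=d_F(u)$ and $k_P=d_P(u)$.
Of the $j$ units with a child of $u$ in $F$, let $t_P$ lie in $P$.
Then $d_{F\oplus P}(u)=j-t_P+k_P$ and $\sum_P\xi_Pt_P=j$.
The case $j=0$ is immediate, so let $j\geq1$.
The increments $\mu_i$ of $G$ are nonincreasing.
If $k_P=0$, this gives $G(j-t_P)-G(j)\leq-\mu_jt_P$.
If $k_P\geq1$, it gives
\[
G(j-t_P+k_P)\ \leq\ G(j-t_P+1)+G(k_P)-1\ \leq\ G(j)+\mu_j(1-t_P)+G(k_P)-1\,.
\]
The pieces with $k_P\geq1$ have total mass $1-y$.
So the sum is at most
\[
\Gamma-j\mu_j-(1-y)(1-\mu_j)=\Gamma-(j-1+y)\mu_j-(1-y)=\Gamma-1\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:scalar}
If $(\beta,\gamma)$ is $(\frac4{15},\frac3{40})$ or $(\frac15,\frac7{50})$, then $1-\Gamma_u\geq(1-\gamma)y_u-\beta s_u$ for every $u$.
\end{lemma}
\begin{proof}
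Again we omit $u$.
Let $m_j$ be the mass of the pieces with $d_P(u)\geq j$.
Then $1-\Gamma=y-\sum_{j\geq2}m_j\mu_j$, $s=\sum_{j\geq2}m_j$, and $m_j\leq1-y$.
So it suffices to prove
\[
(1-y)\sum_{i\geq1}\max\Bigl\{\frac y{i+y}-\beta,\,0\Bigr\}\ \leq\ \gamma y\,.
\]
Suppose that exactly the first $J$ terms are positive.
We may assume $J\geq1$, and so $y>0$.
We have $J\leq2$ for $\beta=\frac4{15}$ and $J\leq3$ for $\beta=\frac15$.
With $z=(1-y)/y$, the inequality becomes $\sum_{i=1}^Jz/(i+1+iz)\leq J\beta z+\gamma$.
The left side is concave for $z\geq0$.
Its tangent at $z_0$ has slope $\sum_{i=1}^J(i+1)/(i+1+iz_0)^2$ and intercept $\sum_{i=1}^Jiz_0^2/(i+1+iz_0)^2$.
The table gives upper bounds on both.
\[
\begin{array}{c|c|c|c|c}
\beta&J&z_0&\text{slope}&\text{intercept}\\\hline
4/15&1&0.75&0.2645&0.0744\\
4/15&2&0.5&0.5075&0.0713\\
1/5&1&1.17&0.1991&0.1363\\
1/5&2&0.79&0.39996&0.1397\\
1/5&3&0.6&0.5849&0.1262
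\end{array}
\]
In every row, the slope is at most $J\beta$ and the intercept is at most $\gamma$.
\end{proof}

\begin{lemma}\label{lem:local}
The output of \textsc{LocalLeaves} has at least $\frac{11}{25}|L^*|-\frac{133}{1200}|L^*\cap W|-\Oh(n/q)$ leaves.
\end{lemma}
\begin{proof}
For the final $F$, we have $\sum_P\xi_P(\Phi(F\oplus P)-\Phi(F))\geq-n/q$, because $\sum_P\xi_P\leq n$.
The constraints of~\eqref{eq:lp} give
\[
\sum_P\xi_P\bigl(\loose(F\oplus P)-\loose(F)\bigr)\ \leq\ 1+\frac n{qM}-\loose(F)\,.
\]
With Lemma~\ref{lem:drift}, this yields
\[
\sum_{u:\,d_F(u)=0}\omega_u-(M+3)\,\loose(F)\ \geq\ \sum_u\omega_u(1-\Gamma_u)-\Oh(n/q)\,.
\]
Every vertex is reached from $K$ by an $R$-free path, namely a path in $F$, possibly preceded by an arc from a hub.
There are $\Oh(n/(qM))$ hubs.
So Lemma~\ref{lem:repair} gives at least $\sum_u\omega_u(1-\Gamma_u)-\Oh(n/q)$ leaves.

In a piece $P$, each vertex outside $S$ has at most one parent, and a cell can contain a child of $u$ only if it contains $u$.
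Hence $\sum_ud_P(u)$ is at most $|V(P)|$ minus the number of childless vertices of $P$ in $S$.
Multiplying by $\xi_P$ and summing gives $\sum_u(s_u-y_u)\leq-\sum_{u\in S}y_u$, that is, $\sum_us_u\leq\sum_{u\notin S}y_u$.
Apply Lemma~\ref{lem:scalar} with the first pair on $S\cup W$ and the second pair elsewhere:
\[
\sum_u\omega_u(1-\Gamma_u)\ \geq\ \frac{37}{80}\sum_{u\in S\cup W}y_u+\frac{43}{75}\sum_{u\notin S\cup W}y_u-\frac2{15}\sum_{u\notin S}y_u\ \geq\ \sum_uc_uy_u\,.
\]
Here we used $\frac{37}{80}-\frac2{15}=\frac{79}{240}$ and $\frac{43}{75}-\frac2{15}=\frac{11}{25}<\frac{37}{80}$.
Lemma~\ref{lem:lp} concludes the proof, as $\frac{11}{25}-\frac{79}{240}=\frac{133}{1200}$.
\end{proof}

\section{Using minimum-cost arborescences on nested cuts}
\label{sec:strands}

We now describe \textsc{StrandLeaves}, which finds about $\frac12|L^*\cap W|$ leaves.

Partition $\calL$ into maximal \emph{chains} $U_0\supset\dots\supset U_m$ in which $U_i$ is the only child of $U_{i-1}$.
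There are at most $6n/(qM)$ chains.
The \emph{layers} $U_{i-1}\setminus U_i$ of all chains are nonempty and pairwise disjoint, so there are at most $n$ of them.
For each chain, fix two internally disjoint paths from $r$ to a vertex of $U_m$.
Let $a_i$ and $b_i$ be their vertices in $\partial U_i$.
The parts of the paths that start at $a_0$ and $b_0$ are the \emph{strands} $A$ and $B$.
By~\eqref{eq:paths}, either $a_i=a_{i-1}$ or $a_i\in U_{i-1}\setminus U_i$.
Whatever we define or prove for one side applies symmetrically to the other.

Fix $\lambda\in\{\lambda_1,\dots,\lambda_{q^2}\}$.
Cut the indices $1,\dots,m$ of each chain into \emph{windows} of $\lambda$ consecutive indices.
Group the windows into \emph{blocks} of $q+3$ consecutive windows, ignoring an incomplete block at the end.
A block has one \emph{lead} window, then $q$ \emph{core} windows, and then two \emph{margin} windows.
If its lead window ends at $s$, its three pockets are
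\[
U=U_s\ \supset\ U^\circ=U_{s+q\lambda}\ \supset\ U'=U_{s+(q+2)\lambda}\,.
\]
Its \emph{core} is $U\setminus U^\circ$ and its \emph{margin} is $U^\circ\setminus U'$.
We discard the blocks whose core has more than $q^2\lambda$ vertices.
At most $n/(q^2\lambda)$ blocks are discarded, and at most $n/(q\lambda)$ remain.

Boundaries of different pockets may share vertices, so we give each block its own entry points.
For each of the three pockets $X$ of each block and each $t\in\partial X$, create a new vertex $(X,t)$, called a \emph{port}.
Replace each arc $tz$ by a path from $t$ to $z$ through the ports $(X,t)$ of the pockets $X$ that it enters, from the largest to the smallest.
Merge parallel arcs, and call the result $\hat D$.
A port $(X,t)$ has a single in-neighbor, and we regard it as lying in exactly those members of $\calL$ that properly contain $X$.
Paths of $D$ correspond to paths of $\hat D$ between original vertices, and we identify them.
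The ports of $U,U^\circ,U'$ are denoted by $a,a^\circ,a'$ on strand $A$ and by $b,b^\circ,b'$ on strand $B$.
Thus $a$ is outside $U$, $a^\circ$ is in the core, and $a'$ is in the margin.

Let $L$ be a set of original vertices of the two strands in the core of a block.
We say that $L$ is an \emph{$A$-configuration} if
\begin{itemize}
\item[(C1)] some $L$-free path from $b$ to $b^\circ$ has all vertices but the first in the core, and
\item[(C2)] for each $u\in L$, the successor $u^+$ of $u$ on its strand is the end of an $L$-free path that starts at $b$ or in $U^\circ$ and has all other vertices in the core.
\end{itemize}
So $L$ is a set of tentative leaves for the case in which $U$ is entered only from $b$.
The empty set is an $A$-configuration.
Let $x_A$ be the maximum size of one.
It can be computed by exhaustive search, because cores have bounded size.
Let $x$ be the sum of $x_A+x_B$ over all blocks.

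We obtain a digraph $H$ from $\hat D$ by modifying both sides of every block as follows.
Each arc leaving $a$ or $a^\circ$ is \emph{moved}: its tail becomes $a'$, and it is deleted if it becomes a loop.
Then we add the \emph{long} arc $aa'$ and the \emph{short} arc $a^\circ a'$, both of cost $x_A$.
Arcs that are neither long nor short cost zero.
In $H$, only the two long arcs enter $U$, only the long and short arcs enter $U^\circ$, and only arcs from $a'$ and $b'$ enter $U'$.

The ports $a'$ and $b'$ of all blocks are the \emph{terminals}.
They are reachable from $r$ in $H$, since the effect of moving an arc can be undone by a long or short arc.
We need a cheapest arborescence of $H$ that contains all terminals.
Every arc of positive cost ends at a terminal, so this is easy.
Join $r$ and the terminals by arcs that stand for cheapest paths without internal terminals.
Compute a minimum-cost spanning arborescence of this digraph, and take an arborescence in the union of the corresponding paths.

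\begin{lemma}\label{lem:sound}
Given an arborescence $F$ of $H$ that contains all terminals, one can find in polynomial time a spanning arborescence of $D$ with at least $\frac12(x-\mathrm{cost}(F))-\Oh(n/q)$ leaves.
\end{lemma}
\begin{proof}
At least one long arc of each block is in $F$.
Call the block \emph{double} if both are, and \emph{single} otherwise.
For a single block, name the sides so that $bb'\in F$.
If a block is single and $a^\circ a'\notin F$, let $L$ be a largest $A$-configuration for it.
For the other blocks, let $L=\emptyset$.
The union $\Lambda$ of these sets has at least $x-\mathrm{cost}(F)$ vertices.
In each block, let $f$ be the first vertex of $L$ on strand $A$, if there is one.
Let $\Lambda'$ be $\Lambda$ without these vertices $f$.

For each $u\in\Lambda$, fix a path as in (C2).
If it starts at a vertex $t\in U^\circ$, use~\eqref{eq:paths} to fix also a path from $b^\circ$ to $t$ that runs inside $U^\circ$.
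Let $\rho(u)$ be the last vertex of $\Lambda'$ on this second path, if there is one.
The vertex $\rho(u)$ belongs to a block nested in $U'$, so the edges $u\rho(u)$ form a forest.
Delete the vertices $f$ and $\rho(f)$ from it, and let $R$ be the larger class of a proper 2-coloring of the rest.

Let $Y$ denote the set of vertices of $\hat D$ reachable from $r$ by $R$-free paths.
While the removal of one vertex from $R$ would put a new port in $Y$, remove it.
There are at most $6n/q$ ports, so in the end $|R|\geq\frac12|\Lambda|-\Oh(n/q)$.
It suffices to show that now $R\subseteq Y$.

Call $v$ \emph{near} if some path of $\hat D$ from $Y$ to $v$ has no vertex in $R$, except possibly the first.
Near ports are in $Y$, by the stopping rule.
If $v$ is near, $vz$ is an arc of $\hat D$, and $z\notin R$, then $z$ is near.
We prove the following by induction, from inner to outer blocks.

\smallskip
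\emph{Claim. If a single block has $b\in Y$, then $\Lambda'\cap U\subseteq Y$, and every vertex of $U$ except possibly $a^\circ$ is near.}
\smallskip

By (C1), $b^\circ\in Y$.
Margins contain no vertex of $R$, so $b'\in Y$.
Let $\pi$ be the path in $F$ from $b'$ to a terminal in $U$.
It stays in $U$, because $bb'$ is the only arc of $F$ that enters $U$.
If $L\neq\emptyset$, it stays in $U^\circ$ for the same reason.
We show that the vertices of $\pi$, taken in order, are near, except possibly the ports $a^\circ$ of inner single blocks.

Let $vz$ be the next arc of $\pi$.
Suppose first that $z$ is in the outermost pocket of an inner single block.
Then $\pi$ has used the long arc of that block.
Its tail is near and hence in $Y$, so the induction hypothesis deals with $z$.
Now suppose that $z$ is in no such pocket.
Then $z\notin R$.
Also $v$ is near, because the only arc of $H$ leaving an excepted port stays in the outermost pocket of its block.
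If $vz$ is an arc of $\hat D$, we are done.
The other cases are as follows.
\begin{itemize}
\item The arc $vz$ is a long or moved arc of a double block, say on side $A$. (Its short arcs are not in $F$.)
Then $\pi$ has visited the port $a$ of that block.
Its strand from $a$ to $a'$ avoids $R$, so $a$, $a^\circ$, and $a'$ are near, and so is $z$.
\item The arc $vz$ is the short arc $a^\circ a'$ of the present block.
Then $z$ is near, by following the strand through the margin.
\item The arc $vz$ is a moved arc of the present block.
If $v=b'$, then $z$ is near because $b,b^\circ\in Y$.
The case $v=a'$ does not occur.
Indeed, $z\notin U'$, and after visiting both $a'$ and $b'$ the path could not enter $U'$, which contains the other terminals of $U$.
\end{itemize}
Thus all terminals in $U$ are in $Y$.
The long arc of every inner single block lies on some such path $\pi$, so the induction hypothesis gives $\Lambda'\cap U^\circ\subseteq Y$.

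Let $u\in L\cap R$ or $u=f$.
If $\rho(u)$ is defined, it is in $Y\setminus R$.
So the paths fixed for $u$, followed from $\rho(u)$, $b^\circ$, or $b$, show that $u^+\in Y$.
From any vertex of $L\cap\Lambda'$, going backwards on its strand, we meet such a vertex $u$ or the port $b$.
Stopping at the first one, we see that $L\cap\Lambda'\subseteq Y$.
Finally, by~\eqref{eq:paths}, every vertex of $U$ other than $a^\circ$ is reached from $b$ or $a'$ by a path that runs inside $U$.
The last vertex of $R$ on this path, if any, is in $Y$.
So the vertex is near, and the claim is proved.

The argument for $\pi$ applies equally to a path in $F$ from $r$ to a terminal, with all blocks regarded as inner.
Hence every single block has $b\in Y$, and the claim gives $R\subseteq Y$.
\end{proof}

The next lemma shows that $H$ has a cheap arborescence for at least one window length.

\begin{lemma}\label{lem:complete}
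For some $\lambda\in\{\lambda_1,\dots,\lambda_{q^2}\}$, there is an arborescence $F$ of $H$ that contains all terminals and has $x-\mathrm{cost}(F)\geq|L^*\cap W|-\Oh(n/q)$.
\end{lemma}
\begin{proof}
An index $i\geq1$ of a chain is an \emph{event} on side $A$ if $a_i\in L^*$ and $a_i\neq a_{i-1}$.
In this case $b_i\notin L^*$, and $T^*$ enters $U_i$ only from $b_i$.
Every vertex of $L^*\cap W$ gives an event, except possibly the vertices $a_0$ and $b_0$ of the chains, of which there are $\Oh(n/q)$.
Only $\Oh(n/q)$ events lie in lead windows, in margin windows, or in discarded blocks.
The same holds for incomplete blocks, because $(q+3)\lambda\leq M$.

\emph{Choice of $\lambda$.}
A side of a block is \emph{full} if it has an event in each window, and \emph{mixed} if it has an event but is not full.
A mixed side has a window without events.
For at least $\lambda/2$ indices of this window, the distance to the nearest event on that side of the chain lies in $[\lambda/4,(q+3)\lambda]$.
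These intervals are disjoint for the $q^2$ values of $\lambda$, and there are at most $2n$ pairs of an index and a side.
So for some $\lambda$ there are at most $4n/(q^2\lambda)$ mixed sides.
They have at most $4n/q$ events in core windows.

Fix this $\lambda$.
In each block with a full side, declare one full side \emph{closed}.
The core windows of these blocks contain at least $|L^*\cap W|-\Oh(n/q)$ events.

\emph{Closed sides have large configurations.}
Suppose side $A$ of a block is closed.
Let $i$ and $j$ be events on side $A$ in the first and last core windows.
Let $L\subseteq L^*$ consist of the vertices of all events, on both sides, with index strictly between $i$ and $j$.
Then $L\subseteq U_i\setminus U_{j-1}$, and $L$ misses at most $4\lambda$ events of the core windows.

The path in $T^*$ to a vertex of $U_i$ stays in $U_i$ after $b_i$.
If $b_i$ is in the core, replace the part up to $b_i$ by strand $B$ from $b$ to $b_i$.
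Otherwise the path passes through $b$, and we start it there.
This gives an $L$-free path from $b$, running inside $U$, to each original vertex of $U_i$.
For $u\in L$, we have $u\notin\{a_j,b_j\}$, so $u^+$ is an original vertex of $U_i\setminus U_j$.
The path to $u^+$, taken from its last vertex in $U^\circ$ if there is one, proves~(C2).
If $b_j=b_i$, strand $B$ proves (C1).
Otherwise we take the path to $b_j$, which avoids $U_j$, and continue along strand $B$ to $b^\circ$.
Thus $x_A\geq|L|$.
Consequently the values $x_A$ of the closed sides add up to at least $|L^*\cap W|-\Oh(n/q)$.

\emph{Closed sides need not be paid for.}
Let $H^-$ be $H$ without the long and short arcs of the closed sides.
An arborescence in $H^-$ pays at most once for each remaining side.
So it suffices to show that all terminals are reachable from $r$ in $H^-$.

For each closed side, say $A$, choose events $h$ in the lead window and $k$ in the first margin window.
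Call $a_h$ and $a_k$ the \emph{stoppers} of the block.
Turn $\hat D$ into $H^-$ by modifying one block at a time, inner blocks first.
Call a path \emph{good} if it starts at $r$ and uses no arc leaving a stopper of an unmodified block.
We maintain that good paths reach all original vertices, as well as the terminals of all modified blocks with a closed side.
Initially, $T^*$ provides these paths.
If the next block has no closed side, each moved arc can be reached through a long or short arc, and the invariant is kept.

Suppose that the next block has side $A$ closed.
A good path to $b_h$ does not enter $U_h$, so it survives the modification.
Continue it along strand $B$ to $b$, and along the long arc to $b'$.
We meet no stopper, because $b_h\notin L^*$ and the only stopper in the layers of the lead window is $a_h$.

Next let $v$ be the successor of $a_k$ on strand $A$.
As the second margin window has an event, $v$ is an original vertex of $U_k\setminus U'$.
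Its old good path passes through $b_k$, enters $U_k$, and stays there.
If $b_k$ is in the margin, we reach it from $b'$ by a moved arc and strand $B$, and then follow the old path.
Otherwise the old path passes through $b^\circ$, and its next arc now starts at $b'$.
The only stopper in the margin is $a_k$, so in both cases a good path reaches $v$.
Strand $A$ then leads from $v$ to $a'$.
Now good paths reach both $a'$ and $b'$.
Every old good path can therefore be resumed at its last newly moved arc, and the invariant is kept.

In the end, only the terminals of blocks without a closed side remain to be checked.
We treat these from outer to inner blocks.
The port $a$ of such a block is entered by an unmoved arc from an original vertex or from a terminal of an outer block.
So $a$ is reachable, and the long arc leads to $a'$.
\end{proof}

\begin{algorithm}[ht]
\begin{algorithmic}
\For{each $\lambda\in\{\lambda_1,\dots,\lambda_{q^2}\}$}
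  \State build the blocks, their largest configurations, and the digraph $H$
  \State $F\gets$ a cheapest arborescence of $H$ that contains all terminals
  \State $T_\lambda\gets$ the arborescence obtained from $F$ by Lemma~\ref{lem:sound}
\EndFor
\State \Return a $T_\lambda$ with the most leaves
\end{algorithmic}
\caption{\textsc{StrandLeaves}($D$)}
\label{alg:strand}
\end{algorithm}

Algorithm~\ref{alg:strand} summarizes the procedure.
Lemmas~\ref{lem:sound} and~\ref{lem:complete} give its guarantee.

\begin{lemma}\label{lem:strand}
The output of \textsc{StrandLeaves} has at least $\frac12|L^*\cap W|-\Oh(n/q)$ leaves.
\end{lemma}

\section{Approximation ratio}
\label{sec:ratio}

\begin{theorem}\label{thm:main}
For a sufficiently large constant $q$, algorithm \textsc{ManyLeaves} is a deterministic polynomial-time $\frac{25}9$-approximation for \maxleaves\ on all rooted digraphs.
\end{theorem}
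\begin{proof}
For fixed $q$, all steps take polynomial time.
We may assume that $D'$ is not solved exactly.
Let $n=|V(D')|$, and let $\ell_1$ and $\ell_2$ be the numbers of leaves found in $D'$ by \textsc{LocalLeaves} and \textsc{StrandLeaves}.
By Lemmas~\ref{lem:local} and~\ref{lem:strand},
\[
\max\{\ell_1,\ell_2\}\ \geq\ \frac{600}{733}\,\ell_1+\frac{133}{733}\,\ell_2\ \geq\ \frac{264}{733}\,\opt(D')-\Oh(n/q)\,,
\]
because the terms in $|L^*\cap W|$ cancel.
By Lemma~\ref{lem:reduce}, $n\leq C\,\opt(D')$, where $C$ does not depend on $q$.
Since $\frac{264}{733}>0.36016$, we can fix $q$ so that the right side is at least $0.3601\,\opt(D')$.
The output then has at least $0.3601\,(1-10^{-4})\,\opt(D)>\frac9{25}\,\opt(D)$ leaves.
\end{proof}

If the root is not prescribed, the same ratio is obtained by trying all roots.

\section{Approximability of the vertex-weighted version}
\label{sec:weighted}

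Now each vertex has a nonnegative weight, and we maximize the total weight of the leaves.
Let $\opt_w$ be the optimum.
Jansen~\cite{Jansen} proved that, unless $\mathrm P=\mathrm{NP}$, the undirected problem with weights at least one has no approximation with ratio $\Oh(n^{1/2-\epsilon})$ or $\Oh(\opt_w^{1/3-\epsilon})$, for any $\epsilon>0$.
Fernandes and Lintzmayer~\cite{FernandesL} carried this over to dags.
We show that both exponents are attained on all digraphs, and hence also on undirected graphs.
The argument is short, and any constant ratio for the unweighted problem would suffice for it.

In this section, $D$ is any rooted digraph and $\ell=\opt(D)$ is its unweighted optimum.

\begin{lemma}\label{lem:marked}
Suppose that $X\subseteq V\setminus\{r\}$ contains a leaf set of size $k\geq1$.
Then one can find in polynomial time a leaf set contained in $X$ of size at least $k^2/(27\ell)$.
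\end{lemma}
\begin{proof}
Remove the cutvertices from $X$.
Let $D_X$ be the digraph on $X\cup\{r\}$ with an arc $uv$ whenever $D$ has a path from $u$ to $v\neq u$ without internal vertices in $X$.
Leaf sets of $D$ inside $X$ are leaf sets of $D_X$.
So Theorem~\ref{thm:main} gives a leaf set $L$ of $D_X$ with $|L|\geq k/3$.
In $D$, every vertex of $L$ is reachable from $r$ by an $L$-free path.
In particular, $|L|\leq\ell$.

Delete from $D$ the arcs with tail in $L$.
Let $C_1,\dots,C_m$ be the strong components of the result that have no entering arc and do not contain $r$.
In $D$, we have $\partial C_i\subseteq L$, and $|\partial C_i|\geq2$ because $L$ has no cutvertex.
An arborescence formed by $L$-free paths to $L$ avoids all $C_i$.
We can attach one vertex of each $C_i$ to it as a leaf, so $m\leq\ell$.

Form a graph on $L$ by joining two vertices of each $\partial C_i$.
By Tur\'an's theorem, the minimum-degree greedy algorithm finds an independent set $R$ with
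\[
|R|\ \geq\ \frac{|L|^2}{|L|+2m}\ \geq\ \frac{k^2}{27\ell}\,.
\]
Each $C_i$ has an in-neighbor in $L\setminus R$, so it is reachable from $r$ by an $R$-free path.
Every vertex is reachable by an $L$-free path from $r$ or from some $C_i$.
Thus $R$ is a leaf set.
\end{proof}

\begin{theorem}
The vertex-weighted \maxleaves\ has a polynomial-time approximation with ratio at most $11\sqrt\ell\leq11\sqrt n$ on all rooted digraphs.
If all weights are at least one, its ratio is also at most $7\,\opt_w^{1/3}$.
\end{theorem}
\begin{proof}
For each vertex weight $\theta$, apply Lemma~\ref{lem:marked} to the vertices other than $r$ of weight at least $\theta$.
Also run \textsc{ManyLeaves}, ignoring the weights.
Return the best solution found, and let $g$ be its weight.

Let $w_1\geq w_2\geq\cdots$ be the weights of the leaves of an optimal solution.
The run with $\theta=w_k$ shows that $g\geq w_k\max\{1,k^2/(27\ell)\}$.
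Therefore
\[
\opt_w\ \leq\ g\int_0^\infty\min\Bigl\{1,\frac{27\ell}{t^2}\Bigr\}\,dt\ =\ g\sqrt{108\,\ell}\,.
\]
If all weights are at least one, then also $g\geq\ell/3$.
Hence $(\opt_w/g)^3\leq108\,\ell\cdot3\,\opt_w/\ell=324\,\opt_w$.
\end{proof}

\section{Future directions}
\label{sec:future}

We did not reach the ratio~2 for general digraphs, and this seems the natural next goal.
Our analysis loses a third of the leaves on nested cuts of size three.
Section~\ref{sec:strands} does not apply to them directly, because it relies on the fact that blocking one vertex of a cut of size two leaves a single way in.
A version of Lemmas~\ref{lem:sound} and~\ref{lem:complete} for larger cuts would be of interest.

The running time of \textsc{ManyLeaves} is far from practical.
Is there a simple and fast algorithm with ratio below~3?

Finally, our algorithm does not use the approximations known for dags.
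Does every $\alpha$-approximation for dags yield a $(2\alpha+\epsilon)$-approximation for all digraphs?
Together with~\cite{Neuwohner}, this would give the ratio $\frac83+\epsilon$.

\end{document}
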